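\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\begin{center}
{\LARGE\bf Blow-ups of locally conformally K\"ahler manifolds\\[2mm]
along curves and singular centers}\\[5mm]
{\bf Keywords:} Locally conformally K\"ahler manifold, blow-up, Monge--Amp\`ere equation.

{\bf 2020 Mathematics Subject Classification:} 53C55, 32S45, 32W20.
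\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $M$ be a compact locally conformally K\"ahler (LCK) manifold. Ornea, Verbitsky and Vuletescu showed that the blow-up of $M$ along a submanifold $Y$ is LCK when the Lee form is exact on $Y$. They proved the converse when $\dim Y\ge2$, and when $M$ is Vaisman. We prove the converse in the remaining case, that of a curve on an arbitrary compact LCK manifold. More generally, the blow-up of any subspace of codimension at least two is dominated by an LCK manifold if and only if the Lee class vanishes on the normalization of the center.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Blow-ups and the Lee class}

A Hermitian form $\omega_0$ on a complex manifold $M$, $\dim M\ge 2$, is {\bf locally conformally K\"ahler} (LCK) if $d\omega_0=\theta\wedge\omega_0$ for a closed 1-form $\theta$, the {\bf Lee form}. All LCK manifolds in this paper are compact and connected.

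Blowing up a point preserves the LCK property \cite{Tr,Vu}. Ornea, Verbitsky and Vuletescu \cite{OVV} extended this to every submanifold $Y$ on which $\theta$ is exact. In the other direction, they showed that if the blow-up is LCK, then $Y$ is K\"ahler. When $\dim Y\ge2$, Vaisman's theorem \cite{Va} then makes $\theta|_Y$ exact.

For a curve this argument gives nothing: all curves are K\"ahler, while $\theta$ is not exact on an elliptic curve in a Hopf manifold. Curves are treated in \cite{OVV} when $M$ is Vaisman; see also \cite[\S37.4]{OV}. The criterion is often quoted with no restriction on $\dim Y$, and so is its extension by Preda and Stanciu \cite{PS} to normal, locally complete intersection centers in LCK spaces. However, the proof of necessity in \cite{PS} also ends by applying Vaisman's theorem to the center, so it does not cover curves.

The difficulty is that an LCK metric on the blow-up has its own Lee class. That class vanishes on $Y$, but it has no evident relation to $[\theta]$. We show that the criterion nevertheless holds in all cases.

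\begin{theorem}\label{main}
Let $M$ be an LCK manifold with Lee form $\theta$, let $Y\subset M$ be a connected complex submanifold of codimension at least 2, and let $M_1$ be the blow-up of $M$ along $Y$. The following are equivalent.
\begin{description}
\item[(i)] $M_1$ admits an LCK metric.
\item[(ii)] There is a holomorphic bimeromorphic map from an LCK manifold onto $M_1$.
\item[(iii)] $\theta|_Y$ is exact.
\end{description}
\end{theorem}

\noindent{\bf Proof:} See Section \ref{reduction}. \qed

\medskip

No assumption is made on the genus or the normal bundle of a curve $Y$, or on the periods of $\theta$. The equivalence of (ii) and (iii) extends to singular, reducible and non-reduced centers.

\begin{theorem}\label{ideal}
Let $M$ be an LCK manifold and $\mathcal I\subset\mathcal O_M$ a coherent ideal whose zero set $Z$ has codimension at least 2. There is a holomorphic bimeromorphic map from an LCK manifold onto the blow-up of $\mathcal I$ if and only if $[\theta]$ vanishes on the normalization of $Z$.
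\end{theorem}

\noindent{\bf Proof:} See Section \ref{reduction}. \qed

\subsection{Plurisubharmonic functions on the K\"ahler cover}

Pan, Sheng and You \cite{PSY}, and Gentili and Otiman \cite{GO}, recently proved that the weight bundle of an LCK manifold is pseudoeffective. Thus every Lee class, up to sign, is the class of periods of a plurisubharmonic function on a cover. Our main step, Theorem \ref{curve}, says that such a class cannot vanish on a curve $Y$ on which $\theta$ is not exact.

Here is the idea. Let $v$ be a plurisubharmonic function with no periods on $Y$. The K\"ahler cover of $M$ has a region where the metric is exponentially small, and the lift of $Y$ runs arbitrarily deep into it. We enlarge the metric down to depth $k$ by solving a Monge--Amp\`ere equation. Then we take a function $h$ with the same periods as $v$ which is harmonic for the new metric. Its energy turns out to be bounded independently of $k$. Following curves close to $Y$, we find that $h-v=o(k)$ on a definite proportion of the points at depth about $k$. On the other hand, $v-h$ is subharmonic, and this allows such behavior only if $dd^cv=0$.

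The use of a Monge--Amp\`ere equation to concentrate mass goes back to Demailly and to Demailly--P\u aun \cite{DP}. We combine it with a trace inequality in the manner of Chiose \cite{Ch} and Popovici \cite{Po}. The energy bound is a weighted form of Siu's Bochner formula \cite{Si}, related to the estimate of Donnelly and Fefferman \cite{DF}.

\section{Modifications of LCK manifolds}

We write $d^c=\sqrt{-1}(\bar\partial-\partial)$. For a real 1-form $a$ we put $a^c=-a\circ J$, so that $(df)^c=d^cf$ and $a\wedge a^c\ge0$. Bimeromorphic compact manifolds have the same fundamental group, and we identify their first cohomology.

\begin{definition}
A subvariety $Z$ of an LCK manifold is {\bf normally IGCK} if the Lee class vanishes on the normalization of $Z$.
\end{definition}

For smooth $Z$ this is the ``induced globally conformally K\"ahler'' (IGCK) condition of \cite{OVV}.

\begin{remark}\label{lift}
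A surjective holomorphic map between compact connected normal spaces induces a map of fundamental groups whose image has finite index. Hence it is injective on $H^1(\cdot,\R)$. Let $\xi\in H^1(M,\R)$, and let $f:Y\to M$ be a holomorphic map from a compact connected manifold. If $f^*\xi=0$, it follows that $\xi$ vanishes on the normalization of $f(Y)$. Conversely, if $f(Y)\subset Z$ and $\xi$ vanishes on the normalization $Z^\nu$, then $f^*\xi=0$: pull back to a resolution of a component of $Y\times_ZZ^\nu$ which dominates $Y$.
\end{remark}

\begin{definition}
The class of a closed real 1-form $\xi$ on a compact complex manifold $M$ is {\bf plurisubharmonic} (psh) if $d\xi^c+dd^c\phi$ is a \emph{non-zero} positive current for some quasi-psh function $\phi$ on $M$.
\end{definition}

\begin{remark}\label{biminv}
This notion is bimeromorphically invariant. Indeed, if $\xi=dv_0$ locally, the condition says that the functions $v_0+\phi$ are psh and not all pluriharmonic. Psh and pluriharmonic functions pull back under modifications and extend across subvarieties of codimension 2.
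\end{remark}

We use two results of LCK geometry.

\begin{theorem}[\cite{OVV}]\label{ovv}
The blow-up of an LCK manifold along an IGCK submanifold carries an LCK metric with the same Lee class.
\end{theorem}

\begin{theorem}[{\cite[Corollary 3.6]{PSY}, \cite[Theorem 1.1]{GO}}]\label{psef}
If the Lee form $\theta$ of an LCK manifold is not exact, then the Bott--Chern class of $d^c\theta=-d\theta^c$ contains a non-zero positive current. In other words, $-[\theta]$ is psh.
\end{theorem}

The results of the Introduction come from the next two theorems.

\begin{theorem}\label{curve}
Let $M$ be an LCK manifold of dimension $n\ge3$, and $Y\subset M$ a smooth connected compact curve on which the Lee form is not exact. Then no psh class vanishes on $Y$.
\end{theorem}

\noindent{\bf Proof:} See Sections \ref{means}--\ref{lower}. \qed

\begin{theorem}\label{divisor}
Let $\pi:X\to M$ be a holomorphic bimeromorphic map between LCK manifolds. Let $E\subset X$ be an irreducible divisor with $\dim\pi(E)<\dim E$. Then $\pi(E)$ is normally IGCK in $M$.
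\end{theorem}

\noindent{\bf Proof:} See Section \ref{reduction}. \qed

\begin{corollary}
On an LCK manifold of dimension at least 3, the IGCK property of a connected submanifold does not depend on the LCK metric.
\end{corollary}

\begin{proof}
In dimension at least 2, a submanifold is IGCK if and only if it is K\"ahler \cite{Va}. In particular, either all Lee classes of the ambient manifold vanish or none does. For curves, apply Theorems \ref{psef} and \ref{curve}.
\end{proof}

Our method does not determine which curves fail to be IGCK, and we leave this open.

\begin{question}
Is a smooth curve on which the Lee form is not exact necessarily elliptic?
\end{question}

\section{The proofs}

\subsection{Reduction to curves}\label{reduction}

In this subsection we assume Theorem \ref{curve}. We first recall Vaisman's argument \cite{Va} in the form we need.

\begin{lemma}\label{vaisman}
Let $f:Y\to M$ be a holomorphic map from a compact connected K\"ahler manifold to an LCK manifold, with $\dim f(Y)\ge2$. Then $f^*\theta$ is exact.
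\end{lemma}

\begin{proof}
Write $f^*\theta=\theta'+dp$ with $\theta'$ harmonic for a K\"ahler form $\omega_Y$. Then $d\theta'^c=0$. The semipositive form $\omega'=e^{-p}f^*\omega_0$ satisfies $d\omega'=\theta'\wedge\omega'$. By Stokes' theorem,
$\int_Y\theta'\wedge\theta'^c\wedge\omega'\wedge\omega_Y^{\dim Y-2}=0$.
Since $\omega'$ has rank at least 2 on a dense set, $\theta'=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{divisor}]
Put $Z=\pi(E)$. We may assume $\dim Z\ge1$, so $\dim M\ge3$. After a conformal change, the LCK form $\omega_X$ of $X$ has Lee form $\pi^*\eta$, with $\eta$ closed on $M$.

We start as in \cite[Lemma 3.1]{OVV}. A resolution of $E$ is a submersion over a dense Zariski open subset of the smooth locus of $Z$, with fibers of dimension $m\ge1$. Integrating $\omega_X^m$ along the fibers gives a positive function $p$ on this subset with $dp=mp\,\eta$. The fundamental group of the subset surjects onto that of the normalization $Z^\nu$. Hence $[\eta]$ vanishes on $Z^\nu$.

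Suppose $\dim Z\ge2$. Take an embedded resolution of $E$ by blow-ups with smooth centers lying over $E$. By Remark \ref{lift} and Theorem \ref{ovv}, the resulting manifold is LCK and the strict transform $E'$ of $E$ is IGCK, hence K\"ahler. By Lemma \ref{vaisman}, $[\theta]$ vanishes on $E'$, and therefore on $Z^\nu$.

Suppose $\dim Z=1$. If $[\eta]=0$, then $X$ is K\"ahler and $[\theta]=0$ by Lemma \ref{vaisman}. Otherwise, blow up points of $M$ until the strict transform $Y\cong Z^\nu$ of $Z$ is smooth. The new manifold is LCK with Lee class $[\theta]$. The class $-[\eta]$ is psh on it by Theorem \ref{psef} and Remark \ref{biminv}, and vanishes on $Y$. By Theorem \ref{curve}, $\theta|_Y$ is exact.
\end{proof}

\begin{proof}[Proof of Theorems \ref{ideal} and \ref{main}]
If an LCK manifold $X$ dominates the blow-up of $\mathcal I$, the preimage of $Z$ in $X$ is a divisor. Each component of $Z$ is the image of a component of this divisor, so Theorem \ref{divisor} applies.

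Conversely, $\mathcal I$ becomes invertible after finitely many blow-ups with smooth centers lying over $Z$ (Hironaka; see \cite{BM}). If $Z$ is normally IGCK, Remark \ref{lift} and Theorem \ref{ovv} show that each of these blow-ups is LCK. This proves Theorem \ref{ideal}, and with it the implication (ii)$\Rightarrow$(iii) of Theorem \ref{main}. The implication (iii)$\Rightarrow$(i) is Theorem \ref{ovv}, and (i)$\Rightarrow$(ii) is trivial.
\end{proof}

\subsection{Means on the K\"ahler cover}\label{means}

From now on $M$ is an LCK manifold of dimension $n\ge3$ with $[\theta]\ne0$. We take $\omega_0$ to be the Gauduchon metric of the LCK conformal class. Put $\Theta=\omega_0^{n-1}$ and $dV=\omega_0^n$, so that $dd^c\Theta=0$. The symbols $\lesssim$ and $\asymp$ denote inequalities up to constants depending only on the fixed geometric data. These constants never depend on the parameters $k,T,\mu,\Lambda$ introduced below.

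Let $\hat M$ be the cover with deck group $\Gamma=H_1(M,\Z)/\text{torsion}$, of rank $b_1$. A {\bf primitive} of a class in $H^1(M,\R)$ is a smooth function on $\hat M$ whose differential is the pullback of a representative. By \cite{Ga}, every class has a primitive $v$ for which $dd^cv\wedge\Theta$ is a constant multiple of $dV$. The constant is positive if the class is psh. Fix such a primitive $u$ of $-[\theta]$. The K\"ahler form $\omega$ of $\hat M$ is conformal to $\omega_0$, and
\[
\omega\asymp e^u\omega_0 .
\]
We write $\omega_G=\omega+dd^cG$. A function is {\bf tame} if it is smooth and bounded, with all derivatives bounded with respect to $\omega_0$.

The slabs $\{|u|\le K\}$ are not compact when $b_1>1$, so we replace integrals by means. Complete $u$ to a system $(u,x):\hat M\to\R\times\R^{b_1-1}$ of primitives of a basis of $H^1(M,\R)$. This map is proper, and $\Gamma$ acts on the target as a lattice. Cover $\hat M$ by the $\Gamma$-translates of a relatively compact open set, called {\bf cells}. A current of order zero is {\bf admissible} if its $\omega_0$-mass on each cell meeting $\{j\le u\le j+1\}$ is at most $c_j$, with $\sum_{j\in\Z}c_j<\infty$. For an admissible measure $m$, set
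\[
\av m=\lim_{L\to\infty}L^{1-b_1}\int_{\hat M}\chi_0(x/L)\,m .
\]
Here $\chi_0\ge0$ is a fixed smooth bump function, and the limit is taken along a fixed ultrafilter. For $b_1=1$ this is the usual integral.

The mean is linear and positive, so it satisfies the Cauchy--Schwarz inequality. Since $d(\chi_0(x/L))=O(1/L)$, it also satisfies Stokes' formula: $\av{d\gamma}=0$ when $\gamma$ and $d\gamma$ are admissible, and likewise for $d^c$. If $m\ge0$ is pulled back from $M$ and $I$ is a sufficiently long interval, counting lattice points gives $\av{\one_I(u)m}\asymp|I|\,m(M)$.

Finally, fix a smooth convex function $\chi$ with $\chi(t)=t$ for $t\ge-2$ and $\chi$ constant for $t\le-3$.

\subsection{K\"ahler metrics with large volume form}

We use Bedford--Taylor theory and the Chern--Levine--Nirenberg (CLN) inequalities \cite{BT}, \cite[Ch.~III]{D2}.

\begin{lemma}\label{MA}
For every $T\ge100$ there is $K=K(T)$ with the following property. Let $\mu\ge0$ be a measure with bounded, uniformly continuous density, supported in $\{|u|\le T\}$, and with $\av\mu\le1$. Then there is a tame function $G$ with $-T\le G\le0$ such that $\omega_G$ is quasi-isometric to $\omega$, and:
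\begin{description}
\item[(a)] $G=0$ for $u\ge K$, $G\le-4$ for $u\le0$, and $G$ is constant for $u\le-K$;
\item[(b)] $\omega_G^n\gtrsim\mu$ on $\{G\ge-T/4\}$;
\item[(c)] $\av{\min(|G|,1)\,\omega^n}+\av{(\omega^n-\omega_G^n)_+}\lesssim1$.
\end{description}
\end{lemma}

\begin{proof}
Enlarging $\mu$, we may assume that its density is tame and supported in $\{|u|\le T+1\}$, and that $\av\mu\le2$.

{\bf Step 1: a bounded solution.} Consider the equation
\begin{equation}\label{eqMA}
\omega_G^n=e^G\omega^n+e^{G/T}\mu .
\end{equation}
Let $B=-A/(1+e^{3n(u-A')})$. Then $\pm dd^cB\lesssim e^{-A'}|B|\,\omega$. Choosing first $A$ and then $A'$ large, we get $\omega_B>0$ and
\[
\omega_B^n\ge e^B\omega^n+\tfrac12(1-e^B)\omega^n\ge e^B\omega^n+e^{B/T}\mu .
\]
On a compact Hermitian manifold with smooth boundary, the Dirichlet problem for an equation of the form \eqref{eqMA} has a smooth solution whenever it has a smooth subsolution $B$ with $\omega_B>0$ \cite[Theorem 1.1]{GL}. Apply this to an exhaustion of $\hat M$, with boundary values $B$. By the maximum principle the solutions lie between $B$ and $0$ and increase with the domain. Their regularized limit $G_0$ is a bounded $\omega$-psh solution of \eqref{eqMA}, with $B\le G_0\le0$.

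{\bf Step 2: no mass is lost as $u\to-\infty$.} By Theorem \ref{psef} there is a quasi-psh function $\phi_0\le0$ on $M$ such that $u+\phi_0$ is psh. Choose a smooth function $j(u)\le\min(u,1)$ which equals $u$ for $u\le0$ and is constant for $u\ge2$. For a small $c>0$, the function $\psi=c(\phi_0+j(u)-2)$ satisfies
\[
dd^c\psi\ge-\omega/2,\qquad \psi\le c\min(u,-1).
\]
Put $\psi_\delta=(1+\delta\psi)_+$ and $P=\sum_{i=0}^{n-1}\omega_{G_0}^i\wedge\omega^{n-1-i}$, so that $\omega_{G_0}^n-\omega^n=dd^cG_0\wedge P$. By CLN, the currents $P$ and $|\phi_0|P$ have mass $O(1+e^{(n-1)u})$ on each cell. The function $\psi_\delta$ vanishes for $u\ll0$, and $G_0,B$ are $O(e^{-3nu})$ for $u\ge0$. We may therefore integrate by parts. Since $dd^c\psi_\delta+\delta\omega\ge0$ and $B\le G_0\le0$,
\begin{align*}
\av{\psi_\delta(\omega_{G_0}^n-\omega^n)}&=\av{G_0\,dd^c\psi_\delta\wedge P}
\ge\av{B(dd^c\psi_\delta+\delta\omega)\wedge P}\\
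&=\av{\psi_\delta\,dd^cB\wedge P}+\delta\av{B\,\omega\wedge P}.
\end{align*}
The measures $\omega_{G_0}^n-\omega^n$, $dd^cB\wedge P$ and $B\omega\wedge P$ are admissible, and $0\le1-\psi_\delta\le\min(1,\delta|\psi|)$. Letting $\delta\to0$ gives $\av{\omega_{G_0}^n-\omega^n}\ge\av{dd^cB\wedge P}=0$. By \eqref{eqMA},
\begin{equation}\label{balance}
\av{(1-e^{G_0})\omega^n}\le2 .
\end{equation}

{\bf Step 3: truncation and smoothing.} Let $B_1=-Tp(u-K_1)^{4n+6}$, where $p$ decreases smoothly from 1 on $(-\infty,0]$ to 0 on $[1,\infty)$. Then $\pm dd^cB_1\lesssim Te^{-K_1}p^{4n+4}\omega$. Considering the cases $p\ge e^{-K_1/4}$ and $p<e^{-K_1/4}$ separately, we find $K_1\ge T+1$, depending only on $T$, such that
\[
\omega_{B_1}\ge\omega/2,\qquad\omega_{B_1}^n\ge\big(1-\min(|B_1|,1)-e^{-nK_1}\big)\omega^n .
\]
Put $\delta=e^{-nK_1}/T$ and $G_1=\max((1-\delta)G_0+\delta\psi,\,-T-1)$. Choose $K\ge K_1+1$, depending only on $T$, so that $\delta\psi\le-T-1$ for $u\le1-K$. Where $G_1>-T-1$ we have $G_0\ge G_1-3\delta T$. Hence $G_1$ is $(1-\delta/2)\omega$-psh and, for constants $C,c'>0$ depending only on $n$,
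\begin{equation}\label{subsol}
\big((1-\tfrac\delta2)\omega+dd^cG_1\big)^n\ge
\max\big\{(1-C\delta T)e^{G_1}\omega^n,\ c'(1+G_1/T)_+^n\,\mu\big\}.
\end{equation}

We smooth $G_1$ on $\{|u|\le K+1\}$ by the method of \cite{BK}: convolve in a $\Gamma$-invariant system of charts, add small cut-off functions, and take a regularized maximum. As $G_1$ is bounded, its convolutions at scale $r$ in two charts differ by $O(1/|\log r|)$, uniformly on the slab. The gluing therefore costs an arbitrarily small multiple of $\omega$, which is absorbed by $\delta\omega/2$.

Inequality \eqref{subsol} survives this process with an arbitrarily small error. Indeed, $(dd^cU)^n\ge f$ implies $(dd^c(U*\varrho))^n\ge(f^{1/n}*\varrho)^n$ for a mollifier $\varrho$ \cite{GLZ}. The $n$-th root of the right side of \eqref{subsol} is a convex function of $G_1$, with uniformly continuous coefficients and a positive lower bound on the slab. Regularized maxima are handled by the concavity of $\det^{1/n}$.

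We obtain a function $G_2$, tame on the slab, with $G_1-\delta\le G_2\le-c\delta/2$ and with $G_2<-T-\frac12$ for $u\le-K$. The volume form $\omega_{G_2}^n$ satisfies the lower bound \eqref{subsol}, with $G_2$ in place of $G_1$ and new constants $C,c'$.

Let $G_3$ be a sufficiently fine regularized maximum of $G_2$ and $B_1$. It equals $-T$ for $u\le-K$ and $0$ for $u\ge K_1+1$, so it extends to $\hat M$. We have $\omega_{G_3}^n\gtrsim\mu$ on $\{G_3\ge-T/2\}$, and on $\{u\le K_1+1\}$,
\[
(\omega^n-\omega_{G_3}^n)_+\lesssim\big(\min(|G_3|,1)+e^{-nK_1}\big)\omega^n,\qquad
|G_3|\le|G_0|+\delta(|\psi|+1).
\]
Since $\av{\one_{u\le K_1+1}(|\psi|+1)\omega^n}\lesssim e^{nK_1}$, inequality \eqref{balance} gives (c) for $G_3$.

Finally, fix a slowly increasing function $\lambda(u)$ which equals $-8$ for $u\le0$, vanishes for large $u$, and has $\omega_\lambda\ge\omega/2$. Increase $K$, if necessary, so that $\lambda=0$ for $u\ge K$. By the concavity of $\det^{1/n}$, the function $G=(G_3+\lambda)/2$ has all the required properties.
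\end{proof}

For such a function $G$ we put
\[
G'=\chi(G),\qquad W=G'-G,\qquad\Omega=\omega_G^{n-1}.
\]
Then $0\le W\le T$, the support of $W$ lies in $\{G\le-2\}$, and $W\ge|G|/4$ for $u\le0$.

Since $\omega_{G'}\ge\chi'(G)\omega_G+(1-\chi'(G))\omega$, we have $\omega_{G'}^n\ge\min(\omega_G^n,\omega^n)$. For $H=G$ or $H=G'$, the arithmetic-geometric mean inequality then gives $\omega_H^i\wedge\omega^{n-i}\ge\min(\omega_G^n,\omega^n)$. The form $\omega_H^i\wedge\omega^{n-i}-\omega^n$ has mean zero, so (c) yields
\begin{equation}\label{mixed}
\av{|\omega_H^i\wedge\omega^{n-i}-\omega^n|}\lesssim1\qquad(H=G,G';\ 1\le i\le n).
\end{equation}
Similarly, $dd^cW\wedge\Omega$ has mean zero and is at least $-\one_{G\le-2}\,\omega_G^n$. Thus
\begin{equation}\label{W}
\av{|dd^cW\wedge\Omega|}\lesssim1,\qquad
\av{dW\wedge d^cW\wedge\Omega}=-\av{W\,dd^cW\wedge\Omega}\lesssim T .
\end{equation}

\subsection{Harmonic forms of bounded energy}

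Fix a closed 1-form $\xi$ on $M$ whose class is psh, and write $\xi=dv_0$ on $\hat M$. Fix also a primitive $v_1\le v_0-1$ of $[\xi]$ with
\[
dd^cv_1\wedge\Theta=c_1dV,\qquad c_1>0 .
\]
Let $\rho$ and $\rho_1$ be fixed smooth functions of $G$ with values in $[0,1]$. We require $\rho=1$ for $G\le-1$ and $\rho=0$ for $G\ge-\frac12$, while $\rho_1=0$ for $G\le-2$ and $\rho_1=1$ for $G\ge-1$. For $\Lambda\ge1$, put $V=\Lambda\rho_1\omega^n$.

\begin{lemma}\label{harm}
There is a smooth function $F$, bounded below, such that $a=\rho\xi+dF$ satisfies
\[
da^c\wedge\Omega=FV,\qquad\av{a\wedge a^c\wedge\Omega+F^2V}\lesssim1 .
\]
The function $F$ and its derivatives are $O(1+|u|)$ for $u\le0$, and decay faster than any exponential as $u\to+\infty$.
\end{lemma}

\begin{proof}
Let $P_i=\omega_G^i\wedge\omega_{G'}^{n-1-i}$ for $0\le i\le n-1$.

{\bf Step 1.} We solve $d(\rho\xi+dF_i)^c\wedge P_i=F_iV$ with the stated growth. Constants in this step may depend on $G$ and $\Lambda$. Let $F$ be the solution with zero boundary values on a domain of a smooth exhaustion, extended by zero. Put $S=\sup_{|u|\le K}|F|$.

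For $u\le-K$, the equation says that $v_0+F$ is $\omega$-harmonic. So $F+v_0-v_1$ is superharmonic, and becomes harmonic after adding a positive multiple of $u$. Hence $-S-C\le F\le S+C(1+|u|)$ there.

For $u\ge K$, the equation is $dd^cF\wedge\omega^{n-1}=\Lambda F\omega^n$. Positive constants are supersolutions, and so is $e^{-mu}$ for any $m$ once $u$ is large. Hence $|F|\le S\min(1,C_me^{-mu})$ there.

On any fixed slab, $S+C-|F|$ is therefore a nonnegative supersolution of a uniformly elliptic equation with bounded right side. It is at most $C$ at some point of $\{|u|\le K\}$, and at least $S/2$ on a ball at bounded distance from that point. The weak Harnack inequality bounds $S$ independently of the domain. We pass to the limit, using interior Schauder estimates.

{\bf Step 2.} For functions $F$ with this growth, set
\[
Q_i(F)=\av{(\rho\xi+dF)\wedge(\rho\xi+dF)^c\wedge P_i+F^2V}.
\]
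By Stokes' formula, $F_i$ minimizes $Q_i$. We have $\omega_{G'}=\omega$ for $u\le0$, and $\xi\wedge\xi^c\lesssim\omega$ for $u\ge0$. By (c) and \eqref{mixed},
\[
Q_0(F_0)\le Q_0(0)\lesssim1+\av{\one_{G\le-1/2}\,\omega\wedge\omega_{G'}^{n-1}}\lesssim1 .
\]

Let $i\le n-2$, and put $a_i=\rho\xi+dF_i$ and $\Sigma=\omega_G^i\wedge\omega_{G'}^{n-2-i}$. On the support of $W$ the form $a_i$ is closed. There $da_i^c$ has type $(1,1)$ and $dd^c(a_i\wedge a_i^c)=-(da_i^c)^2$. Moreover $da_i^c\wedge\Sigma\wedge\omega_{G'}=0$ there, so the pointwise Alexandrov--Fenchel inequality gives $(da_i^c)^2\wedge\Sigma\le0$. Since $P_{i+1}-P_i=-dd^cW\wedge\Sigma$,
\[
Q_{i+1}(F_i)-Q_i(F_i)=-\av{dd^cW\wedge a_i\wedge a_i^c\wedge\Sigma}=\av{W(da_i^c)^2\wedge\Sigma}\le0 .
\]
The integration by parts is legitimate because $\Sigma=O(e^{(n-2)u})$ as $u\to-\infty$ and $n\ge3$. Thus $Q_{i+1}(F_{i+1})\le Q_i(F_i)$, and we take $F=F_{n-1}$.
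\end{proof}

\subsection{Two incompatible estimates}

Suppose that Theorem \ref{curve} fails for a curve $Y$ and a psh class $[\xi]$. Choose the representative $\xi$ to vanish on a neighborhood of $Y$. Let $k$ be a large integer, and put
\[
T=k^{2-\frac1{2n}},\qquad R=\sqrt T=k^{1-\frac1{4n}} .
\]
Let $\kappa(u)$ be a cut-off function equal to 1 on $[-3k,-k/2]$, supported within distance 1 of this interval, and with derivatives bounded independently of $k$.

Given $\mu$ and $\Lambda$, Lemmas \ref{MA} and \ref{harm} provide functions $G$ and $F$. Fix a cut-off function $\vartheta$ equal to 1 on $[-1,1]$ and supported in $[-2,2]$. Set
\[
w=\vartheta(F/R)\,\vartheta(8G/T).
\]
Call a measure {\bf allowed} if it is nonnegative, has a bounded, uniformly continuous density supported in $\{|u|\le T\}$, and has mean $\lesssim1$.

\begin{lemma}\label{up}
There is an allowed measure $\mu'$ with the following property. If $\mu\gtrsim\mu'$ and $\Lambda$ is large enough in terms of $G$, then $\av{\kappa w\,dV}=o(k)$ as $k\to\infty$.
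\end{lemma}

\begin{lemma}\label{down}
There is an allowed measure $\mu''$ with the following property. If $\mu\gtrsim\mu''$, then $\av{\kappa w\,dV}\gtrsim k$ for large $k$ and every $\Lambda\ge1$.
\end{lemma}

Taking for $\mu$ a small fixed multiple of $\mu'+\mu''$ gives a contradiction. So these two lemmas prove Theorem \ref{curve}.

We record the estimates common to both proofs. Put
\[
\alpha=dw+R^{-1}\vartheta'(F/R)\,\vartheta(8G/T)\,\rho\xi .
\]
This form is supported in $\{G\ge-T/4\}$. It is a combination of $a/R$ and $dW/T$ with bounded coefficients. Denote the $\omega_G$-norm by $|\cdot|_G$. Property (b), Lemma \ref{harm} and \eqref{W} give
\begin{equation}\label{energy}
\av{|\alpha|_G^2\,\mu}\lesssim\av{\alpha\wedge\alpha^c\wedge\Omega}\lesssim1/T .
\end{equation}

Next, define $\tau$ by $\omega_G\wedge\Theta=\tau\,dV$. The form $dd^c(\kappa\Theta)$ is bounded and supported in two slabs of width 1. Hence $|\av{\kappa\,dd^cH\wedge\Theta}|\lesssim\sup|H|$ for any $H$ which is tame on $\{u\le0\}$. Apply this to $H=G$ and to $H=-\log(-G)$; the latter satisfies $dd^cH\ge(\omega_G-\omega)/|G|$. We get
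\begin{equation}\label{trace}
\av{\kappa\tau\,dV}\lesssim T,\qquad\av{\kappa\tau W^{-1}dV}\lesssim\log k .
\end{equation}

\subsection{The upper bound}

\begin{proof}[Proof of Lemma \ref{up}]
{\bf Step 1: the measure.} By (a) and \eqref{mixed}, $\av{\one_{u\le K}\,\omega_0\wedge\Omega}\lesssim e^{(n+1)K}$, whatever $\mu$ is. Put $\epsilon=e^{-(n+1)K}/T$, so that
\begin{equation}\label{eps}
\epsilon\av{\one_{u\le K}\,\omega_0\wedge\Omega}\lesssim1/T .
\end{equation}
As $[\xi]$ is psh, Demailly's regularization theorem \cite{D1} gives a quasi-psh function $\phi$ on $M$ such that $v=v_1+\phi$ satisfies $dd^cv\ge-\epsilon\omega_0$. The function $\phi$ has logarithmic poles along an analytic set and is smooth elsewhere. We normalize $\sup\phi=0$. Then $\|\phi\|_{L^2}\lesssim1$.

Define on $M$ the smooth function $\phi_R=R\chi(\phi/R)$ and the smooth semipositive form
\[
\beta=\chi'(\phi/R)(dd^cv+\epsilon\omega_0)+2R^{-1}\chi''(\phi/R)\,dv\wedge d^cv .
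\]
Comparing $dv$ with $d\phi$, we find a fixed constant $C$ such that
\begin{equation}\label{beta}
dd^c\phi_R+\chi'(\phi/R)\,dd^cv_1-CR^{-1}\omega_0\le\beta\le4\,dd^c\phi_R+C\omega_0 .
\end{equation}
Write $\beta\wedge\Theta=y\,dV$ and $b=(|d\phi_R|_{\omega_0}^2+\phi_R^2)^{1/2}$. By \eqref{beta}, $\int_My\,dV\lesssim1$. Also $\int_Mb^2dV\lesssim R$, because $|\phi_R|\le\min(|\phi|,3R)$ and
\[
\int_Md\phi_R\wedge d^c\phi_R\wedge\Theta=\int_M|\phi_R|\,dd^c\phi_R\wedge\Theta\le3R\int_M(dd^c\phi_R+C\omega_0)\wedge\Theta\lesssim R.
\]
So the measure $\mu'=k^{-1}\kappa\,(y+b^2/R)\,dV$ is allowed. Assume from now on that $\mu\gtrsim\mu'$.

{\bf Step 2: subharmonicity.} We claim that
\begin{equation}\label{cacc}
\av{Ww\,\beta\wedge\Omega}\lesssim R .
\end{equation}
Let $f=v-v_0-F$, so that $f\le\phi-F-1$. Since $F$ is bounded below, $\phi$ is bounded on $\{f\ge-7R\}$. On this set $f$ is smooth, with derivatives $O(1+|u|)$. This justifies the integrations by parts below. We have
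\[
dd^cf\wedge\Omega=dd^cv\wedge\Omega-d\big((1-\rho)\xi^c\big)\wedge\Omega-FV .
\]
On $\{f\ge0\}$ we have $F\le-1$. The middle term vanishes on $\{G\le-1\}$, while on $\{G>-1\}$ we have $u>0$ and $V=\Lambda\omega^n$. Thus, for large $\Lambda$,
\[
dd^cf\wedge\Omega\ge-\epsilon\,\one_{u\le K}\,\omega_0\wedge\Omega\qquad\text{on }\{f\ge0\}.
\]
Multiply by $\psi_1(f/R)$, where $\psi_1$ is smooth, bounded and nondecreasing, vanishes on $(-\infty,0]$, and has $\psi_1'\ge1$ on $[2,4]$. Stokes' formula and \eqref{eps} give
\begin{equation}\label{plus}
\av{\one_{2R\le f\le4R}\,df\wedge d^cf\wedge\Omega}\lesssim R/T .
\end{equation}

Now take a smooth nondecreasing function $\psi_2$ which is constant on $(-\infty,-7]$ and on $[4,\infty)$, convex on $(-\infty,2]$, and has $\psi_2',\psi_2''\ge1$ on $[-6,2]$. By \eqref{W},
\[
\av{W\,dd^c\psi_2(f/R)\wedge\Omega}=\av{\psi_2(f/R)\,dd^cW\wedge\Omega}\lesssim1 .
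\]
On the support of $W$ we have $df=dv-a$ and $dd^cf\wedge\Omega=dd^cv\wedge\Omega$. Expand the left side, and bound the negative terms by \eqref{eps} and \eqref{plus}. This gives
\[
\av{\one_{-6R\le f\le2R}\,W\big(dd^cv+\epsilon\omega_0+R^{-1}df\wedge d^cf\big)\wedge\Omega}\lesssim R .
\]
On the support of $w\beta$ we have $|F|\le2R$ and $\phi\ge-3R$, hence $-6R\le f\le2R$. Finally, $R^{-1}\av{Wa\wedge a^c\wedge\Omega}\lesssim T/R=R$. Since $dv=df+a$ on the support of $W$, the claim follows.

{\bf Step 3.} Diagonalizing $\omega_G$ with respect to $\omega_0$ shows that $y\,\omega_G^n\lesssim\tau\,\beta\wedge\Omega$. On the support of $w$ we have $\omega_G^n\gtrsim k^{-1}\kappa y\,dV$. Hence $\kappa wy^2\tau^{-1}dV\lesssim kw\,\beta\wedge\Omega$. By \eqref{cacc} and \eqref{trace},
\[
\av{\kappa wy\,dV}\le\av{\kappa wy^2\tau^{-1}W\,dV}^{1/2}\av{\kappa\tau W^{-1}dV}^{1/2}\lesssim(kR\log k)^{1/2}=o(k).
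\]
The set $\{\phi<-2R\}\subset M$ has volume $\lesssim1/R$. So the first inequality of \eqref{beta} gives
\[
c_1\av{\kappa w\,dV}\le o(k)+|\av{\kappa w\,dd^c\phi_R\wedge\Theta}| .
\]
Integrating by parts and using $dd^c\Theta=0$, we get
\[
\av{\kappa w\,dd^c\phi_R\wedge\Theta}=-\av{d(\kappa w)\wedge d^c\phi_R\wedge\Theta}-\av{\phi_R\,d^c(\kappa w)\wedge d\Theta}.
\]
We have $|d(\kappa w)|_{\omega_0}\lesssim|d\kappa|_{\omega_0}+\kappa/R+\kappa|\alpha|_G\sqrt\tau$. By \eqref{energy} and \eqref{trace}, the last expression is therefore bounded in absolute value by a constant times
\[
\sqrt R+\frac k{\sqrt R}+\av{\kappa|\alpha|_G^2\,b^2dV}^{1/2}\av{\kappa\tau\,dV}^{1/2}
\lesssim\sqrt R+\frac k{\sqrt R}+\sqrt{kR}=o(k).\qedhere
\]
\end{proof}

\subsection{The lower bound}\label{lower}

\begin{proof}[Proof of Lemma \ref{down}]
Define $\ell$ by $e^\ell=k^{1-1/n}$. Let $\mathcal S=\{|u-\ell|\le C\}$, with $C$ a large fixed constant. On $\mathcal S$ we have $\omega\asymp e^\ell\omega_0$. Property (c) and Lemma \ref{harm} give
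\begin{equation}\label{top1}
\av{\one_{\mathcal S}(1-w)\,dV}\lesssim k^{1-n},\qquad\av{\one_{\mathcal S}|G|\,dV}\lesssim Tk^{1-n}\le1 .
\end{equation}
For a measurable subset $\mathcal S'\subset\mathcal S$, inequality \eqref{mixed} with $i=1$ gives
\begin{equation}\label{top2}
\av{\one_{\mathcal S'}\tau\,dV}\lesssim e^\ell\av{\one_{\mathcal S'}dV}+e^{-(n-1)\ell}.
\end{equation}
Thus $w$ is close to 1 on most of $\mathcal S$. We carry this information down to the support of $\kappa$ along curves close to $Y$.

{\bf Step 1: a family of curves.} Let $\hat Y\subset\hat M$ be the preimage of $Y$. Measures on $\hat Y$ are regarded as measures on $\hat M$. Let $t$ be a harmonic function on $\hat Y$ such that $t-u$ descends to $Y$. The form $dA=dt\wedge d^ct$ descends to $Y$. It is non-zero, because $\theta|_Y$ is not exact. By Stokes' formula and lattice point counting, there is $c_0>0$ such that
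\begin{equation}\label{flux}
\av{j(t)\,dA}=c_0\int_\R j\qquad\text{for all }j\in C_c^\infty(\R).
\end{equation}

Let $N$ be the normal bundle of $Y$. Take a line bundle $\mathcal A$ of positive degree on $Y$ such that $N\otimes\mathcal A$ is globally generated. For a suitable $A>0$, there is a Hermitian metric on $\mathcal A^{-1}$ such that $dd^c\log|e|=2A\,dA$ for its local holomorphic frames $e$. Choose
\[
t_-\in k^{-1}\Z\cap[-2k,-k],\qquad t_+\in k^{-1}\Z\cap[\ell,\ell+1].
\]
On $\{t_-\le t\le t_+\}$ put
\[
r=k^{-10}\exp\big(A(t-t_-)(t-t_+)\big).
\]
Then $r\le k^{-10}$, $|d\log r|\lesssim k$ and $dd^c\log r=2A\,dA$. So locally there is a holomorphic frame $e$ of $\mathcal A^{-1}$ with $|e|=r$. It is unique up to a constant of modulus 1.

Cover $Y$ by finitely many charts $(z,\zeta)$ of $M$, with $\zeta$ in a ball of radius 2 in $\mathbb C^{n-1}$, in which $Y=\{\zeta=0\}$ and $\xi=0$. In these charts $\alpha=dw$. The $i$-th chart trivializes $N$, and so defines a biholomorphism $\Phi_i$ from an open subset of $N$ into $M$. Let $p_i$ be a subordinate partition of unity on $Y$. We lift all of this to $\hat M$.

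Fix a smooth, compactly supported, $S^1$-invariant probability measure $ds$ on $H^0(Y,N\otimes\mathcal A)$. For a function $H$ on $\hat M$, put
\[
\gamma_{i,s}(z)=\Phi_i(e(z)s(z)),\qquad H_i=\int H\circ\gamma_{i,s}\,ds,\qquad H_*=\sum_ip_iH_i .
\]
The maps $\gamma_{i,s}$ are holomorphic, with derivative $\lesssim1$. The averages do not depend on the choice of $e$.

For fixed $z$, the image of $ds$ under $s\mapsto\zeta=e(z)s(z)$ has a smooth density supported in $\{|\zeta|\lesssim r\}$. This density is $\lesssim r^{2-2n}$. Its $\zeta$-derivatives are $\lesssim r^{1-2n}$, and its $z$-derivatives are $\lesssim kr^{2-2n}$. In a trivialization of $N$, the map $\Phi_j^{-1}\Phi_i$ has the form
\[
(z,\zeta)\mapsto(z+O(|\zeta|),\ \zeta+O(|\zeta|^2)),
\]
with Jacobian $1+O(|\zeta|)$. Let $\Xi$ be a 2-form on $\hat Y$ supported in $\operatorname{supp}p_i\cap\operatorname{supp}p_j\cap\{t_-\le t\le t_+\}$. Changing variables by $\Phi_j^{-1}\Phi_i$ produces an error $\lesssim k\cdot k^{-10}\sup|H|\,\|\Xi\|_{C^1}$ in each cell, and $t_+-t_-\lesssim k$. Therefore
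\begin{equation}\label{overlap}
|\av{(H_i-H_j)\,\Xi}|\lesssim k^{-8}\sup|H|\,\|\Xi\|_{C^1}.
\end{equation}

{\bf Step 2: the size of $G$ at the upper end.} In the $i$-th chart, consider the Lelong ratio of $\omega_G$ on the fiber over $z$:
\[
\nu_i(z,\delta)=\delta^{4-2n}\int_{|\zeta|<\delta}\omega_G\wedge(dd^c|\zeta|^2)^{n-2},\qquad0<\delta\le1 .
\]
It is nondecreasing in $\delta$. By \eqref{top2},
\begin{equation}\label{lelong}
\av{\one_{|t-\ell|\le3}\,p_i\,\nu_i(\cdot,\delta)\,dA}\lesssim e^\ell\delta^2+e^{-(n-1)\ell}\delta^{4-2n}.
\end{equation}
The right side is $\lesssim k^{1-1/n}$ for $\delta=1$, and $\lesssim k^{-1/n}$ for $\delta=k^{-1/2}$.

Since $dd^cG\le\omega_G$, the average of $G$ over the sphere $|\zeta|=\delta$ has derivative $\lesssim\nu_i(z,\delta)$ with respect to $\log\delta$. For $t_+-3\le t\le t_+$ we have $|\log r|\lesssim k$. Integrating in $\log\delta$, we get on this set
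\[
|G_i(z)|\lesssim\int_{|\zeta|<1}|G|+\nu_i(z,1)\log k+k\,\nu_i(z,k^{-1/2}).
\]
With \eqref{top1} and \eqref{lelong}, this yields
\begin{equation}\label{Gtop}
\av{\one_{t_+-3\le t\le t_+}|G_*|\,dA}\lesssim k^{1-1/n}\log k .
\end{equation}

{\bf Step 3: the area of the curves.} Consider the function $\min\big((t-t_-)/k,\ t_+-t\big)_+$. Round its two convex corners at scale $1/k$ and its concave corner at scale 1. We obtain a smooth function $g(t)\ge0$, supported in $[t_-,t_+]$, with
\[
g\lesssim1,\qquad\|g\|_{C^3}\lesssim k^2,\qquad-g''\lesssim\one_{[t_+-3,\,t_+]},
\]
and with $g\asymp\min((t-t_-)/k,\,t_+-t)$ on $[t_-+\frac1k,\,t_+-\frac1k]$.

We have $\sum_idd^c(p_ig)=g''dA$. By Stokes' formula and \eqref{overlap},
\[
\sum_i\av{p_ig\,dd^cG_i}=\sum_i\av{G_i\,dd^c(p_ig)}=\av{G_*\,g''dA}+o(1).
\]
Now use $G_*\le0$, inequality \eqref{Gtop}, and the bound $\gamma_{i,s}^*\omega\lesssim e^t\,\omega_0|_{\hat Y}$. They give
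\begin{equation}\label{area}
\sum_i\av{p_ig\int\gamma_{i,s}^*\omega_G\,ds}\lesssim k^{1-1/n}\log k .
\end{equation}

{\bf Step 4: moving along the curves.} Take a smooth function $0\le\sigma(t)\le1$, supported in $[t_-+\frac1k,\,t_+-\frac1k]$, with $\|\sigma\|_{C^2}\lesssim k^2$ and $\sigma'=\sigma_--\sigma_+$. Here $0\le\sigma_\pm\lesssim k$, $\int\sigma_\pm=1$, and $\sigma_\pm$ is supported within $2/k$ of $t_\pm$.

Let $\mu_1$ be the sum over $i$ of the images of $p_i\,\sigma g^{-1}dA\,ds$ under $(z,s)\mapsto\gamma_{i,s}(z)$. By \eqref{flux}, $\av{\mu_1}\lesssim k\log k$. By Stokes' formula and \eqref{overlap},
\[
\av{w_*(\sigma_+-\sigma_-)\,dA}=\sum_i\av{p_i\sigma\,dw_i\wedge d^ct}+o(1).
\]
Pointwise, $|\gamma_{i,s}^*\alpha\wedge d^ct|\lesssim|\alpha|_G\,(\gamma_{i,s}^*\omega_G)^{1/2}(dA)^{1/2}$. The Cauchy--Schwarz inequality and \eqref{area} give
\begin{equation}\label{along}
|\av{w_*(\sigma_+-\sigma_-)\,dA}|\lesssim\av{|\alpha|_G^2\,\mu_1}^{1/2}\big(k^{1-1/n}\log k\big)^{1/2}+o(1).
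\end{equation}

{\bf Step 5: moving away from $Y$.} On the supports of $\sigma_\pm$ we have $r\asymp k^{-10}$. Consider the maps
\[
(z,s,\lambda)\mapsto\Phi_i(\lambda\,e(z)s(z)),\qquad1\le\lambda\le\lambda_0=ck^{10},
\]
where the fixed constant $c>0$ is so small that their images stay in $\{|\zeta|<1\}$. Let $\mu_2$ be the sum over $i$ of the images of $p_i(\sigma_++\sigma_-)\,dA\,ds\,d\lambda/\lambda$. Let $m_\pm$ be the sum of the images of $p_i\sigma_\pm\,dA\,ds$ at $\lambda=\lambda_0$. By \eqref{flux}, $\av{\mu_2}\lesssim\log k$ and $\av{m_\pm}=c_0$.

By the density bound of Step 1 and the monotonicity of $\nu_i$, the average over $s$ of $|\lambda\partial_\lambda|_G^2$ is $\lesssim\nu_i(z,1)$. Integrating $dw=\alpha$ in $\lambda$, we get
\begin{equation}\label{away}
|\av{w\,m_\pm}-\av{w_*\sigma_\pm dA}|\lesssim\av{|\alpha|_G^2\,\mu_2}^{1/2}
\Big(\log k\sum_i\av{p_i\sigma_\pm\,\nu_i(\cdot,1)\,dA}\Big)^{1/2}.
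\end{equation}

{\bf Step 6: averaging.} Denote by a bar the average over the finitely many choices of $(t_-,t_+)$. Then $\bar\sigma_+\lesssim1$ and $\bar\sigma_-\lesssim1/k$. Consequently
\begin{equation}\label{ends}
\bar m_+\lesssim\one_{\mathcal S}\,dV,\qquad\bar m_-\lesssim k^{-1}\kappa\,dV .
\end{equation}
Also $\av{p_i\bar\sigma_\pm\,\nu_i(\cdot,1)\,dA}\lesssim T/k$, by \eqref{lelong} for the sign $+$ and by \eqref{trace} for the sign $-$.

Define
\[
\mu''=\frac{\bar\mu_1}{k\log k}+\frac{\bar\mu_2}{\log k}.
\]
This measure is allowed, and its definition does not involve $G$ or $F$. Suppose $\mu\gtrsim\mu''$. Average \eqref{along} and \eqref{away}, and apply \eqref{energy}. We obtain
\[
|\av{w\,\bar m_+}-\av{w\,\bar m_-}|\lesssim\Big(\frac{k^{2-1/n}}T\Big)^{1/2}\log k+\frac{\log k}{\sqrt k}+o(1)=o(1).
\]
By \eqref{top1} and \eqref{ends}, $\av{w\,\bar m_+}=c_0-o(1)$. Hence $\av{w\,\bar m_-}\ge c_0/2$ for large $k$, and \eqref{ends} gives $\av{\kappa w\,dV}\gtrsim k$.
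\end{proof}

This completes the proof of Theorem \ref{curve}, and with it the proofs of Theorems \ref{main}, \ref{ideal} and \ref{divisor}.

\end{document}
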